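\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cl}{cl}
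\DeclareMathOperator{\holim}{holim}

\begin{document}

\title[Topological realizations of matroids]{Equivariant vector bundles over toric varieties with weights prescribed by a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex realization of a matroid produces torus equivariant maps from toric varieties to a Grassmannian, and hence equivariant vector bundles. The weights of these bundles make sense for every matroid. We decide whether they always come from continuous maps and topological bundles. Over the permutohedral variety they do, for Coxeter matroids of all Lie types and compatibly with complex conjugation. Over the toric variety of the matroid polytope they do not. There are also tropical vector bundles over smooth projective toric varieties which have no topological realization. The obstructions are killed by a multiplicity which depends only on the rank, but every prime power is needed as the rank grows.
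\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a subspace $L\subset\C^E$ of dimension $r$, Gelfand, Goresky, MacPherson and Serganova identified the moment polytope of the torus orbit closure of $L$ in the Grassmannian with the base polytope of the matroid $M$ of $L$ \cite{ggms}. So $L$ gives an equivariant map from the toric variety $X_M$ of this polytope to $\Gr(r,\C^E)$, and by composition a map from the permutohedral variety. The values of these maps at the fixed points depend only on $M$. They are defined for all matroids, and Berget, Eur, Spink and Tseng used them to attach tautological $K$-theory classes to every matroid \cite{best}. Kaveh and Manon \cite{km} and Khan and Maclagan \cite{khm} went on to define tropical vector bundles over toric varieties, replacing the vector space in Klyachko's classification \cite{kl} by a matroid.

Most matroids have no complex realization, and one cannot expect algebraic maps or bundles behind these data. We ask whether there are continuous ones. In other words, can the failure of realizability be seen by equivariant topology? We will show that over the permutohedral variety it never can, but that over $X_M$ and for general tropical vector bundles it sometimes can. We will also show that the obstructions have finite order, bounded in terms of the rank.

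We begin with some notation. Let $T$ be a compact torus and $\fa$ the real vector space spanned by its cocharacters. A lattice polytope $P\subset\fa^*$ determines a projective toric variety $X_P$ with a $T$-action, whose fixed points are the vertices of $P$. For a face $F$, the normal cone $\sigma_F\subset\fa$ consists of the functionals whose maximum on $P$ is attained at all points of $F$.

Let $G$ be a connected complex reductive group with maximal compact torus $T$ and Weyl group $W$. The \emph{permutohedron} $\Pi$ is the convex hull of the $W$-orbit of a regular character. The fixed points of the \emph{permutohedral variety} $X_\Pi$ correspond to the Weyl chambers. For a standard parabolic subgroup $Q$ with Weyl group $W_Q$, the fixed points of $G/Q$ form the set $W/W_Q$. We call a function $m$ from the set of chambers to $W/W_Q$ \emph{admissible} if
$$
m(C')\in\{m(C),\ s_\alpha m(C)\}
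$$
whenever $C$ and $C'$ are adjacent along the wall of the root $\alpha$. Complex conjugation on $G/Q$ always refers to the split real form.

\begin{thm}\label{thm1}
A function $m$ from the chambers to $W/W_Q$ is the restriction to the fixed points of a continuous $T$-equivariant map $X_\Pi\lra G/Q$ if and only if it is admissible. In this case the map can be chosen to commute with complex conjugation.
\end{thm}

Let $\lambda$ be a dominant weight with stabilizer $W_Q$. A nonempty subset $\cM\subset W/W_Q$ is a \emph{Coxeter matroid} if all edges of the convex hull of $\cM\lambda$ are parallel to roots \cite{gs,bgw}. Its \emph{greedy function} sends a chamber $C$ to the element of $\cM$ at which the functionals in $C$ are maximal. For $G/Q=\Gr(r,\C^E)$ these are ordinary matroids and their greedy bases.

\begin{cor}\label{cor1}
(i) The greedy function of every Coxeter matroid is induced by a continuous equivariant map $X_\Pi\lra G/Q$ which commutes with complex conjugation.
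\newline
(ii) For every matroid $M$ of rank $r$ on $E$ there is an exact sequence
$$
0\lra S_M\lra X_\Pi\times\C^E\lra Q_M\lra 0
$$
of equivariant topological vector bundles such that the fibre of $S_M$ at each fixed point is the coordinate subspace of the greedy basis.
\end{cor}

Up to the sign convention for the torus action, $S_M$ and $Q_M$ represent the tautological classes of \cite{best}. Each of these classes is already known to be a sum of classes of line bundles \cite[Appendix III]{best}. The content of (ii) is the exact sequence. Part (i) also covers flag matroids and delta-matroids (compare \cite{efls}). By passing to real points it gives a map to the real Grassmannian even for non-orientable matroids.

Now let $M$ be a loopless matroid of rank $r$ on $E$, with closure operator $\cl$. A basis $B$ is \emph{adapted} to a flat $A$ if $A=\cl(A\cap B)$. For $w\in\R^E$ we write $\{w\geq t\}=\{e\in E: w_e\geq t\}$. Following \cite{km}, a \emph{tropical vector bundle} over $X_P$ with matroid $M$ is a map $\Phi\colon\fa\lra\R^E$ such that for each vertex $v$ of $P$ there are a basis $B_v$ and characters $u_{v,b}$ of $T$, $b\in B_v$, with the following properties for all $x\in\sigma_v$:
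\begin{itemize}
\item[(a)] every set $\{\Phi(x)\geq t\}$ is a flat to which $B_v$ is adapted;
\item[(b)] $\Phi(x)_b=\langle u_{v,b},x\rangle$ for all $b\in B_v$.
\end{itemize}
Its rank is $r$. A \emph{$k$-fold topological realization} of $\Phi$ is a $T$-equivariant complex topological vector bundle over $X_P$ whose fibre at each vertex $v$ is the sum of $k$ copies of $\bigoplus_{b\in B_v}u_{v,b}$.

The basic example lives on $X_M=X_{P_M}$, where $T=(S^1)^E$ and $P_M$ is the convex hull of the indicator vectors of the bases. Define $\Phi_M\colon\R^E\lra\R^E$ by
$$
\{\Phi_M(w)\geq t\}=\cl\{w\geq t\}.
$$
By the greedy algorithm, $w$ lies in the normal cone of a basis $B$ if and only if $B\cap\{w\geq t\}$ spans $\{w\geq t\}$ for all $t$. In that case $\Phi_M(w)_b=w_b$ for $b\in B$. So $\Phi_M$ is a tropical vector bundle, the \emph{tautological} one, and its weights at $B$ are those of $\C^B$.

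\begin{thm}\label{thm2}
For every $r$ there is an integer $k(r)>0$ such that every tropical vector bundle of rank $r$ over a projective toric variety has a $k(r)$-fold topological realization.
\end{thm}

The multiplicity cannot be dropped, and no finite set of primes accounts for it.

\begin{thm}\label{thm3}
Let $p$ be a prime, $a\geq1$ and $r=p\,(2a(p-1)+3)$. There exists a loopless matroid $M$ of rank $r$ with the following properties.
\newline
(i) If the tautological bundle $\Phi_M$ over $X_M$ has a $k$-fold topological realization, then $p^a$ divides $k$.
\newline
(ii) The same holds for some tropical vector bundle with matroid $M$ over a smooth projective toric variety.
\end{thm}

In particular $k(4a+6)$ must be divisible by $2^a$.

\begin{cor}\label{cor2}
There is a matroid $M$ of rank $10$ for which no continuous equivariant map $X_M\lra\Gr(10,\C^E)$ sends each basis $B$ to $\C^B$.
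\end{cor}

\begin{proof}
Take $p=2$ and $a=1$. The pull back of the universal subbundle along such a map would be a $1$-fold realization of $\Phi_M$.
\end{proof}

Thus the maps of Corollary \ref{cor1} cannot in general be chosen to factor through $X_M$, as the maps coming from complex realizations do.

On the algebraic side, Payne showed that the moduli of toric vector bundles with prescribed equivariant Chern classes can be arbitrarily singular \cite{pa}. Swartz represented every matroid by an arrangement of homotopy spheres \cite{sw}, but his arrangements do not provide maps to Grassmannians or vector bundles. We know of no earlier treatment of the equivariant topological question considered here, nor of a place where it is formally posed. We do not determine the least possible value of $k(r)$, or the least rank in which $k=1$ fails. We also do not claim that for a realizable matroid our map is homotopic to the orbit map.

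Section \ref{models} translates equivariant maps on $X_P$ into maps on $P$. Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section \ref{flags}, using regular elements of the Lie algebra. Section \ref{multiples} contains the proof of Theorem \ref{thm2}. The matroids of Theorem \ref{thm3} are built from lens spaces in Section \ref{matroids}, and the obstruction is computed in Section \ref{obstruction}.

All maps between spaces are continuous, and all faces of polytopes are nonempty.

\section{A model for $X_P$}\label{models}

For a face $F$ of $P$ let $T_F\subset T$ be the subtorus generated by the cocharacters which are constant on $F$. These cocharacters span the same subspace of $\fa$ as $\sigma_F$. There is an equivariant homeomorphism
$$
X_P\cong (T\times P)/\sim,
$$
where $(t,u)\sim(t',u)$ if $u$ lies in the relative interior of $F$ and $t^{-1}t'\in T_F$ \cite[Sections 4.1 and 4.2]{fu}. Complex conjugation is given by $(t,u)\mapsto(t^{-1},u)$. We regard $P$ as the subspace of points $(1,u)$. The next lemma is immediate from this description.

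\begin{lem}\label{maps}
For a $T$-space $Z$, restriction to $P$ is a bijection between equivariant maps $X_P\lra Z$ and maps $f\colon P\lra Z$ such that $f(F)\subset Z^{T_F}$ for all faces $F$.
\end{lem}

A \emph{carrier} in a space $Z$ is a family of subspaces $Z_F$ such that $Z_{F'}\subset Z_F$ for $F'\subset F$. It \emph{carries} a map $f\colon P\lra Z$ if $f(F)\subset Z_F$ for all $F$.

\begin{lem}\label{compress}
Let $Z'_F\subset Z_F$ be two carriers such that all these inclusions are weak equivalences. If $(Z_F)$ carries a map, then so does $(Z'_F)$.
\end{lem}

\begin{proof}
Let $f$ be carried by $(Z_F)$. By induction over the faces we construct a homotopy $h$ starting at $f$ with $h(F\times[0,1])\subset Z_F$ and $h(F\times1)\subset Z'_F$. Suppose that $h$ is defined on $F\times0\cup\partial F\times[0,1]$. This is a disc which is mapped to $Z_F$ and whose boundary $\partial F\times1$ is mapped to $Z'_F$. It can be deformed into $Z'_F$ relative to its boundary, and such a deformation extends $h$ over $F\times[0,1]$.
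\end{proof}

\begin{rem}\label{holim}
The nerve of the poset of faces of $F$ is the barycentric subdivision of $F$. Hence the space of maps carried by $(Z_F)$ is the homotopy limit $\holim_F Z_F$ in the sense of \cite{bk}.
\end{rem}

\section{Geometric construction of maps to flag manifolds}\label{flags}

Let $\fh=\fa\otimes\C\subset\fg$ be the Cartan subalgebra and $\fb=\fh\oplus\fn$ the Lie algebra of the standard Borel subgroup $B_G\subset Q$. We identify $\fa^*$ with $\fa$ by a $W$-invariant inner product. Then $\Pi\subset\fa$ has one vertex $\rho_C$ in each chamber $C$.

An element of $\fg$ is \emph{regular} if its centralizer has dimension $\dim\fh$. We use two results of Kostant \cite{ko59,ko63}; see also \cite[Chapter 3]{cg}. First, if $e$ is a sum of nonzero root vectors, one for each simple root, then $x+e$ is regular for every $x\in\fh$. Second, a regular nilpotent element lies in exactly one Borel subalgebra. We choose $e$ to be real. The following consequence is well known.

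\begin{lem}\label{borel}
Let $x\in\fh$, let $\xi\in x+\fn$ be regular, and let $y\in Wx$. Then there is exactly one $gB_G\in G/B_G$ such that $\Ad(g^{-1})\xi\in y+\fn$.
\end{lem}

\begin{proof}
After conjugation, $\xi$ has Jordan decomposition $x+\xi_n$, where $\xi_n$ is regular nilpotent in the centralizer $\fl$ of $x$. The cosets with $\Ad(g^{-1})x\in y+\fn$ form one orbit of the Levi subgroup with Lie algebra $\fl$. The map $gB_G\mapsto\Ad(g)\fb\cap\fl$ identifies this orbit with the variety of Borel subalgebras of $\fl$. Exactly one of these contains $\xi_n$.
\end{proof}

Let $R$ be the $T$-space of regular elements of $\fa+\fn$.

\begin{prop}\label{springer}
For every admissible function $m$ there is an equivariant map $\varphi\colon R\lra G/Q$ which commutes with conjugation and satisfies $\varphi(\rho_C)=m(C)$ for all $C$.
\end{prop}

\begin{proof}
For $x\in\overline C$ and $m(C)=wW_Q$, let $y(x)$ be the unique $W_Q$-dominant element of $W_Qw^{-1}x$. Two chambers whose closures contain $x$ are connected by a gallery which only crosses walls through $x$. By admissibility their values under $m$ differ by an element of the stabilizer of $x$. So $y(x)$ does not depend on $C$. The function $y\colon\fa\lra\fa$ is continuous on each closed chamber, hence continuous, and $y(x)\in Wx$.

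For a regular $\xi\in x+\fn$ let $\tilde\varphi(\xi)\in G/B_G$ be the point given by Lemma \ref{borel} for $y=y(x)$. The graph of $\tilde\varphi$ is closed in $R\times G/B_G$, and $G/B_G$ is compact. Therefore $\tilde\varphi$ is continuous. By uniqueness it commutes with $T$ and with conjugation. Finally, $y(\rho_C)=w^{-1}\rho_C$ for some $w\in m(C)$, and so $\tilde\varphi(\rho_C)=wB_G$. Let $\varphi$ be the composition of $\tilde\varphi$ with the projection to $G/Q$.
\end{proof}

It remains to map $X_\Pi$ to $R$. This step does not involve $m$. For a face $F$ of $\Pi$ we split the real points of $\fn$ as $\fn_\R=\fn_F\oplus\fn^F$. Here $\fn_F$ is the sum of the real root spaces of the positive roots parallel to $F$, and $\fn^F$ is the sum of the remaining ones. The torus $T_F$ acts trivially on $\fa+\fn_F$.

A root $\alpha$ which is not parallel to $F$ has no zero on $F$. To see this, choose $x_0$ in the relative interior of $\sigma_F$. If $\alpha(x_0)$ were zero, then $s_\alpha$ would preserve $F$ and move its vertices, and $\alpha$ would be parallel to $F$. So $\alpha(x_0)\neq0$. The vertices of $F$ lie in chambers whose closures contain $x_0$. Hence $\alpha$ has the same sign at all of them.

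\begin{lem}\label{conj}
The map
$$
\fn^F\times(F+\fn_F)\lra F+\fn_\R,\qquad (Y,\eta)\mapsto\Ad(\exp Y)\eta,
$$
is a homeomorphism.
\end{lem}

\begin{proof}
We grade $\fb$ by the height of roots. The map does not change the component $x\in F$ of $\eta$ of height $0$. For $h>0$ the component of height $h$ of the image is the sum of $\eta_h+[Y_h,x]$ and a polynomial in $x$ and the components of $Y$ and $\eta$ of smaller height. The operator $[-,x]$ is invertible on $\fn^F$. So we can solve for $Y_h$ and $\eta_h$ by induction on $h$. The solution is unique and depends continuously on the image.
\end{proof}

\begin{prop}\label{section}
There is an equivariant map $X_\Pi\lra R$ which commutes with conjugation and sends the fixed point of each chamber $C$ to $\rho_C$.
\end{prop}

\begin{proof}
Consider the carriers $R_F=R\cap(F+\fn_\R)$ and $R'_F=R\cap(F+\fn_F)$. Regularity is invariant under the adjoint action. Thus Lemma \ref{conj} gives $R_F\cong\fn^F\times R'_F$, and the inclusion $R'_F\subset R_F$ is a homotopy equivalence. The map $x\mapsto x+e$ is carried by $(R_F)$. By Lemma \ref{compress} there is a map $s\colon\Pi\lra R$ carried by $(R'_F)$.

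The points of $R'_F$ are real and fixed by $T_F$. For a vertex $F=\{\rho_C\}$ we have $R'_F=\{\rho_C\}$. So the equivariant extension of $s$ provided by Lemma \ref{maps} has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $m$ is admissible, we compose the maps of Propositions \ref{section} and \ref{springer}.

Conversely, let $C$ and $C'$ be adjacent along the wall of $\alpha$. An equivariant map sends the edge $F=[\rho_C,\rho_{C'}]$ into one component of $(G/Q)^{T_F}$. These components are orbits of the centralizer of $T_F$, whose Weyl group is $\{1,s_\alpha\}$. So the only $T$-fixed points in the component of $m(C)$ are $m(C)$ and $s_\alpha m(C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $m$ be the greedy function of $\cM$, and let $x$ be a general point of the wall between adjacent chambers $C$ and $C'$. The only roots vanishing on $x$ are $\pm\alpha$. Hence the face of the convex hull of $\cM\lambda$ on which $x$ is maximal is a vertex or an edge parallel to $\alpha$. It contains $m(C)\lambda$ and $m(C')\lambda$. These two points have the same norm, so they are equal or exchanged by $s_\alpha$. This shows that $m$ is admissible and proves (i). For (ii) we pull back the universal sequence from the Grassmannian.
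\end{proof}

\section{Realization of multiples}\label{multiples}

That a multiple of a compatible family of representations comes from a vector bundle is familiar from the work of L\"uck and Oliver on proper actions \cite{lo}. The comparison of the dimension of a poset with the stable range of the unitary groups appears in Notbohm's construction of bundles over Davis--Januszkiewicz spaces \cite{no}. To obtain a bound independent of $P$ we will replace the face poset by a poset whose dimension is controlled by the rank.

Let $\cA$ be a set of flats of $M$, and let $B$ be a basis adapted to all of them. The \emph{pattern} of $b\in B$ is the set $\{A\in\cA: b\in A\}$.

\begin{lem}\label{pattern}
We have $|\cA|\leq2^r$, and the multiset of patterns does not depend on the adapted basis $B$.
\end{lem}

\begin{proof}
Each $A\in\cA$ is determined by $A\cap B$, which gives the bound. An element $e\notin B$ lies in $\cl(I)$, $I\subset B$, if and only if its fundamental circuit lies in $I\cup\{e\}$. Hence $\cl(I)\cap\cl(J)=\cl(I\cap J)$ for $I,J\subset B$, and $B$ is adapted to all intersections of members of $\cA$. The number of elements of $B$ in such an intersection is therefore its rank. By inclusion and exclusion these ranks determine the multiplicity of each pattern.
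\end{proof}

Let $\Lambda$ be the poset of all sets of flats which have a common adapted basis, with an arrow $\cA\to\cA'$ for $\cA\supset\cA'$. Its nerve has dimension at most $d=2^r$. We denote by $J(\cA)$ the set of patterns which occur, and by $\mu_\cA\colon J(\cA)\lra\Z_{>0}$ their multiplicities. Intersecting patterns with $\cA'$ makes $J$ a functor from $\Lambda$ to finite sets. The multiplicities define an element $\mu\in\lim_\Lambda\Z[J]$.

Let $\cU$ be a hermitian space of countably infinite dimension. For a finite set $J$ let $\cK(J)$ be the space of families $(V_j)_{j\in J}$ of mutually orthogonal finite dimensional subspaces of $\cU$. Maps of finite sets act by direct sums. This is Segal's model for connective $K$-theory \cite{se74,se77}. Up to a chain of natural weak equivalences there is a natural map
$$
\cK(J)\lra\Omega^\infty(ku\wedge J_+).
$$
On the component with $\dim V_j=n_j$ it is the standard map $\prod_jBU(n_j)\lra\prod_jBU$.

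\begin{prop}\label{stable}
There is an integer $k>0$, depending only on $d$, such that $\holim_\Lambda\cK(J(\cA))$ has a point which lies in the components with dimensions $k\mu_\cA$.
\end{prop}

\begin{proof}
Let $\kappa$ be the Postnikov section of $ku$ with homotopy groups in degrees at most $d$. The obstructions to lifting the identity of $H\Z$ to $\kappa$ lie in the finite groups $H^{2i+1}(H\Z;\Z)$. So there is a map $H\Z\lra\kappa$ which induces multiplication by some $k>0$ on $\pi_0$. We may assume that $k\geq d$.

The element $\mu$ is a point of $\holim_\Lambda\Omega^\infty(H\Z\wedge J_+)$. Its image is a point of $\holim_\Lambda\Omega^\infty(\kappa\wedge J_+)$ lying in the components $k\mu_\cA$. All values of $k\mu_\cA$ are at least $d$. Hence the maps $\cK(J(\cA))\lra\Omega^\infty(\kappa\wedge J(\cA)_+)$ are $d$-connected on these components. Since the nerve of $\Lambda$ has dimension at most $d$, the point lifts.
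\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Phi$ be a tropical vector bundle over $X_P$ with matroid $M$, and let $k=k(r)$ be as in Proposition \ref{stable}. For a face $F$ let $\cA(F)$ be the set of all flats $\{\Phi(x)\geq t\}$ with $x\in\sigma_F$ and $t\in\R$. If $v$ is a vertex of $F$, then $B_v$ is adapted to $\cA(F)$. Thus $F\mapsto\cA(F)$ is a functor from the face poset to $\Lambda$.

For $x\in\sigma_F$, the number $\langle u_{v,b},x\rangle=\Phi(x)_b$ is the largest $t$ such that the flat $\{\Phi(x)\geq t\}$ belongs to the pattern of $b$. So the restriction of $u_{v,b}$ to $T_F$ depends only on this pattern. Let $N(F)$ be the set of characters of $T_F$ obtained in this way, and let $n_\chi$ be the number of $b\in B_v$ giving $\chi\in N(F)$. We have natural surjections $J(\cA(F))\lra N(F)$ which carry $\mu$ to these multiplicities. Proposition \ref{stable} therefore yields a point of $\holim_F\cK(N(F))$ in the components with dimensions $kn_\chi$.

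We take for $\cU$ the sum of countably many copies of each of the characters $u_{v,b}$. Let $Z_F\subset\Gr(kr,\cU)$ be the space of $T_F$-invariant subspaces which contain each $\chi\in N(F)$ with multiplicity $kn_\chi$. These spaces form a carrier. Decomposition into weight spaces is a natural map from $Z_F$ to the above component of $\cK(N(F))$. It is a weak equivalence, because the bundles of weight spaces identify both sides with $\prod_\chi BU(kn_\chi)$.

Hence $\holim_FZ_F$ is not empty. By Remark \ref{holim} and Lemma \ref{maps} there is an equivariant map $X_P\lra\Gr(kr,\cU)$ which sends each vertex $v$ into $Z_v$. The pull back of the universal bundle is a $k$-fold realization of $\Phi$.
\end{proof}

\section{Matroids associated to lens spaces}\label{matroids}

We fix a prime $p$ and $a\geq1$, and put
$$
n=a(p-1)+1,\qquad r=p(2n+1),\qquad \zeta=e^{2\pi i/p}.
$$
This is the rank which appears in Theorem \ref{thm3}. Let $D$ be the quotient of the unit ball of $\C^n$ by scalar multiplication with $\zeta$, equipped with the quotient of the Euclidean metric. It is the cone on the lens space $\partial D$. We denote by $\pi\colon S^{2n-1}\lra\partial D$ the covering map.

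Put $N=2r(p+1)$, and choose $\delta,\epsilon>0$ such that
$$
2N\delta<|1-\zeta|\qquad\text{and}\qquad 2r\epsilon<\delta .
$$
Let $K_0$ be the cone on a triangulation of $\partial D$. Let $K$ be an iterated barycentric subdivision of $K_0$ all of whose simplices have diameter less than $\epsilon$. The restriction of $K$ to $\partial D$ lifts to a triangulation of $S^{2n-1}$. A lifted simplex is connected and lies in the disjoint union of the $\epsilon$-balls around the orbit of any of its points. So it also has diameter less than $\epsilon$.

To each vertex $v$ of $K$ we attach a set $S_v$ with $p$ elements. If $v\in\partial D$, then $S_v=\pi^{-1}(v)$. Otherwise $S_v$ consists of $p$ new symbols, which we call \emph{interior}. Let $S$ be the disjoint union of all $S_v$. For a simplex $\tau$ we put $S_\tau=\bigcup_{v\in\tau}S_v$. Since $\dim D=2n$, we have $|S_\tau|\leq r$.

The matroid will be glued from linear matroids which are defined only on small subsets. A \emph{labelling} of $Z\subset S$ is a function $\gamma\colon Z\cap S^{2n-1}\lra\Z/p$ such that
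$$
\gamma(s')=\gamma(s)+j\qquad\text{whenever}\qquad|s'-\zeta^js|<\delta .
$$

\begin{lem}\label{label}
(i) Every subset $Z\subset S$ with $|Z|\leq N$ has a labelling.
\newline
(ii) If the vertices of $K$ below $Z$ form a set of diameter less than $\delta$, then two labellings of $Z$ differ by a constant.
\end{lem}

\begin{proof}
Join two points of $Z\cap S^{2n-1}$ by an edge if their images in $D$ have distance less than $\delta$. Choose a point $s_0$ in each component of this graph. Every point $s$ of the component lies within $(N-1)\delta$ of exactly one point $\zeta^js_0$, and we set $\gamma(s)=j$. If $|s'-\zeta^js|<\delta$, then the distance between $\zeta^{\gamma(s')}s_0$ and $\zeta^{\gamma(s)+j}s_0$ is less than $2N\delta$. So these points are equal. This proves (i). Under the hypothesis of (ii) the graph is complete, and one value of $\gamma$ determines the others.
\end{proof}

Let $\F$ be the field of rational functions over $\Q$ in indeterminates $z_{s,j}$, where $s$ is interior and $j\in\Z/p$. Let $(e_j)_{j\in\Z/p}$ be the standard basis of $\F^p$. A labelling $\gamma$ of $Z$ defines vectors $\nu_s\in\F^p$, $s\in Z$, by
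$$
\nu_s=\sum_j z_{s,j}e_j\ \text{ if $s$ is interior},\qquad\nu_s=e_{\gamma(s)}\ \text{ otherwise}.
$$
Let $\theta$ be the automorphism $z_{s,j}\mapsto z_{s,j+1}$ of $\F$. The $\theta$-semilinear map $e_j\mapsto e_{j+1}$ fixes the interior vectors. It therefore carries the vectors for $\gamma$ to the vectors for $\gamma+1$. Consequently,
\begin{equation}\label{shift}
\text{$\theta$ carries the linear relations for $\gamma$ to those for $\gamma+1$.}
\end{equation}

For a simplex $\tau$, the matroid of the vectors $(\nu_s)_{s\in S_\tau}$ is thus independent of the labelling. It has rank $p$, and $S_v$ is a basis for each $v\in\tau$. If $\tau\subset\partial D$, its parallel classes are the vertex sets of the $p$ lifts of $\tau$. Let $\cC_\tau$ be its set of circuits. Our ground set is
$$
E=S\sqcup\bigcup_\tau\cC_\tau .
$$
The \emph{support} of $s\in S$ is $\{s\}$, and the support of a circuit is the circuit itself, regarded as a subset of $S$. Supports have at most $p+1$ elements.

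Let $Y\subset E$, and let $\gamma$ be a labelling of the union of the supports of its elements. We represent the elements of $Y$ by vectors in $\F^S$. An element $s\in S$ is represented by the corresponding basis vector. A circuit is represented by the nonzero linear relation among its vectors $\nu_s$, which is unique up to a scalar.

\begin{prop}\label{matroid}
(i) If $|Y|\leq2r$, a labelling as above exists, and the linear independence of the representing vectors does not depend on its choice.
\newline
(ii) The sets $Y$ with $|Y|\leq r$ whose representing vectors are linearly independent are the independent sets of a loopless matroid $M$ of rank $r$ on $E$.
\end{prop}

\begin{proof}
The union of the supports has at most $N$ elements, so Lemma \ref{label}(i) provides a labelling. Join two elements of $Y$ if their supports meet. Different components of this graph are represented in coordinate subspaces of $\F^S$ with disjoint sets of coordinates. So we may assume that $Y$ is connected. The vertices below its supports then form a set of diameter less than $2r\epsilon<\delta$. By Lemma \ref{label}(ii) and \eqref{shift}, the families of vectors obtained from two labellings differ by scalars and a power of $\theta$. This proves (i).

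The sets in (ii) are closed under taking subsets. The exchange axiom concerns two of them. Their union has at most $2r$ elements and can be represented with a single labelling. Hence the axiom follows from linear algebra. No representing vector is zero, and any $r$ elements of $S$ are independent.
\end{proof}

Next we attach a flag of flats to each simplex $\tau$ of $K$. If $\tau\subset\partial D$, we choose a lift $\tilde\tau$. For $1\leq j\leq p$ we then let $S_\tau^j$ be the set of vertices of the simplices $\zeta^i\tilde\tau$ with $j\leq i\leq p$. If $\tau\not\subset\partial D$, we put $S_\tau^j=S_\tau$ for $1\leq j\leq p$. In both cases $S_\tau^{p+1}=\emptyset$. We define
$$
A_\tau^j=\cl(\cC_\tau\cup S_\tau^j),\qquad 1\leq j\leq p+1,
$$
and let $w_\tau\in\Z^E$ be the sum of the indicator vectors of these flats. Thus $\{w_\tau\geq j\}=A_\tau^j$ for these values of $j$.

\begin{prop}\label{basis}
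Let $\tau_0\subset\dots\subset\tau_l$ be simplices of $K$, and let $v$ be a vertex of $\tau_0$. Then there is a basis $B\supset S_v$ of $M$ such that the following holds for each $\tau=\tau_i$.
\newline
(i) The basis $B$ is adapted to all flats $A_\tau^j$.
\newline
(ii) An element $b\in B$ satisfies $1\leq w_\tau(b)\leq p$ if and only if $b\in S_v$.
\newline
(iii) If $\tau\subset\partial D$, $s\in S_v$ and $1\leq j\leq p$, then $w_\tau(s)=j$ if and only if $s$ is a vertex of $\zeta^j\tilde\tau$.
\end{prop}

\begin{proof}
Fix a labelling of $S_{\tau_l}$. Since $|S_{\tau_l}|\leq r$, the restriction of $M$ to $S_{\tau_l}\cup\cC_{\tau_l}$ is the linear matroid of the representing vectors. For $z\in S_{\tau_l}\setminus S_v$ let $c_z\in\cC_{\tau_l}$ be the unique circuit contained in $S_v\cup\{z\}$. The vector of $c_z$ has a nonzero $z$-coordinate, and all its other nonzero coordinates lie in $S_v$. So $S_v\cup\{c_z\}_z$ is independent. We extend it to a basis $B$.

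The vectors of the $c_z$ with $z\in S_\tau\setminus S_v$ form a basis of the space of all linear relations among $(\nu_s)_{s\in S_\tau}$. Hence they span $\cC_\tau$. Together with $S_v\cap S_\tau^j$ they also span $S_\tau^j$. This is clear if $\tau\not\subset\partial D$. If $\tau\subset\partial D$, it holds because $c_z$ consists of $z$ and the element of $S_v$ in the same lift of $\tau$. This proves (i). Since $B$ is independent, it also shows that
$$
B\cap A_\tau^j=\{c_z: z\in S_\tau\setminus S_v\}\cup(S_v\cap S_\tau^j).
$$
Parts (ii) and (iii) can be read off from this equation.
\end{proof}

\section{Obstructions for vector bundles}\label{obstruction}

We keep the notation of the last section. Both parts of Theorem \ref{thm3} follow from the next statement.

\begin{prop}\label{main}
Let $\Phi$ be a tropical vector bundle over $X_P$ with matroid $M$. Suppose that there are cocharacters $x_\tau$, one for each simplex $\tau$ of $K$, such that $\Phi(x_\tau)=w_\tau$. Suppose also that for every chain of simplices the corresponding $x_\tau$ lie in the normal cone of a common vertex of $P$. If $\Phi$ has a $k$-fold topological realization, then $p^a$ divides $k$.
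\end{prop}

\begin{proof}
Let $\eta$ be such a realization. Let $G_\tau$ be the face of $P$ on which $x_\tau$ is maximal. The circle $x_\tau$ fixes $G_\tau\subset X_P$ pointwise. So $\eta|_{G_\tau}$ is a direct sum of subbundles $\eta_\tau^j$, $j\in\Z$, on which this circle acts with weight $j$.

For a chain $c$ of simplices, $G_c=\bigcap_{\tau\in c}G_\tau$ is a face of $P$ by hypothesis. Over $G_c$ the bundle $\eta$ splits into joint weight bundles for the circles $x_\tau$, $\tau\in c$. Their ranks are constant and can be computed at a vertex $q$ of $G_c$. There the joint weights are the tuples $(w_\tau(b))_{\tau\in c}$, $b\in B_q$, each repeated $k$ times. By Lemma \ref{pattern} we may replace $B_q$ by the basis of Proposition \ref{basis}. Let $\tau\subset\tau'$. Part (ii) of that proposition shows that
\begin{equation}\label{glue1}
\bigoplus_{j=1}^p\eta_\tau^j=\bigoplus_{j=1}^p\eta_{\tau'}^j\qquad\text{over }G_\tau\cap G_{\tau'},
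\end{equation}
and that these bundles have rank $kp$. Now suppose that $\tau'\subset\partial D$ and $\zeta^j\tilde\tau\subset\zeta^{j'}\tilde\tau'$, where $1\leq j,j'\leq p$. Then part (iii) shows that
\begin{equation}\label{glue2}
\eta_\tau^j=\eta_{\tau'}^{j'}\qquad\text{over }G_\tau\cap G_{\tau'},
\end{equation}
and that these bundles have rank $k$.

We transport this information to $D$. The vertices of the second barycentric subdivision of $K$ are the chains $c$. Let $D_\tau$ be the full subcomplex on the chains which contain $\tau$. These closed sets cover $D$. Two of them meet if and only if the simplices are comparable, and $D_\tau$ meets $\partial D$ only if $\tau\subset\partial D$. Choose a point $f(c)\in G_c$ for each chain and extend linearly to a map $f\colon D\lra P$. By convexity $f(D_\tau)\subset G_\tau$. By \eqref{glue1} the bundles $\bigoplus_{j=1}^pf^*\eta_\tau^j$ over the sets $D_\tau$ fit together to a subbundle $V\subset f^*\eta$ of rank $kp$. It is trivial, because $D$ is contractible.

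In the same way $S^{2n-1}$ is covered by closed sets $\tilde D_\rho$, indexed by the lifted simplices $\rho$. The preimage of $D_\tau\cap\partial D$ is the disjoint union of the $\tilde D_\rho$ with $\rho=\zeta^j\tilde\tau$, $1\leq j\leq p$. Over such a set $\tilde D_\rho$ we take the bundle $(f\pi)^*\eta_\tau^j$. By \eqref{glue2} these bundles fit together to a subbundle $L\subset\pi^*V$ of rank $k$. For $y\in\partial D$ we have $V_y=\bigoplus_{\pi(z)=y}L_z$. That is,
$$
V|_{\partial D}\cong\pi_*L .
$$

Since $\tilde K(S^{2n-1})=0$, the bundle $L$ is stably trivial. The direct image of the trivial line bundle is $1+\omega+\dots+\omega^{p-1}$, where $\omega$ is the line bundle over $\partial D$ associated to the standard character of the covering group. As $V$ is trivial, we obtain
$$
k\,(1+\omega+\dots+\omega^{p-1})=kp
$$
in the ring $K(\partial D)=\Z[\omega]/(\omega^p-1,(1-\omega)^n)$ \cite[Section 2.7]{at}. Substituting $\zeta$ for $\omega$ shows that $kp$ lies in the ideal $(1-\zeta)^n$ of $\Z[\zeta]$. The ideal $(1-\zeta)$ is prime, and its $(p-1)$-st power is $(p)$. If $p^h$ is the exact power of $p$ dividing $k$, it follows that
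$$
(p-1)(h+1)\geq n=a(p-1)+1 .
$$
Hence $h\geq a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For (i) we take $x_\tau=w_\tau$. All sets $\{w_\tau\geq t\}$ are flats, and so $\Phi_M(w_\tau)=w_\tau$. For a chain of simplices, Proposition \ref{basis}(i) shows that the vectors $w_\tau$ lie in the normal cone of a common basis. Thus Proposition \ref{main} applies.

For (ii) we regard $K_0$ as a subcomplex of the boundary of a simplex $\Delta^m$. This boundary is the simplicial complex of the fan of $\C P^m$. Blowing up all orbit closures of a smooth projective toric variety, in the order of increasing dimension, gives another smooth projective toric variety. On the simplicial complex of the fan this operation is barycentric subdivision.

Let $K'\supset K$ be obtained from $\partial\Delta^m$ by the same number of subdivisions which produced $K$ from $K_0$. After one more subdivision we get a smooth projective toric variety $X_P$ whose rays are indexed by the simplices $\tau$ of $K'$ and whose cones are indexed by chains. Let $x_\tau$ be the primitive generators of the rays.

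Define $\ell\colon\fa\lra\R^E$ by $\ell(x_\tau)=w_\tau$ for $\tau\in K$, by $\ell(x_\tau)=0$ otherwise, and by linearity on each cone. Since the fan is smooth, $\ell$ is integral on each cone. The members of a chain in $K'$ which lie in $K$ again form a chain. By Proposition \ref{basis}(i), $\ell$ therefore maps each cone into the normal cone of a vertex of $P_M$. Hence $\Phi=\Phi_M\circ\ell$ is a tropical vector bundle over $X_P$ with matroid $M$. It satisfies $\Phi(x_\tau)=w_\tau$ for $\tau\in K$, and Proposition \ref{main} applies again.
\end{proof}

\end{document}
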